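\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}
\def\R{\mathbb{R}}
\def\f{\varphi}

\begin{document}

\title[The Hardy operator and its dual]{A short proof of the optimal relations between the Hardy operator and its dual}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kolyada proved that, for $f\ge0$ and $1<p<\infty$, the ratio $\|H^*f\|_p/\|Hf\|_p$ lies between $p-1$ and $(p-1)^{1/p}$, and that both bounds are sharp. Here $H$ is the Hardy operator and $H^*$ is its dual. We derive both bounds at once, for every $p$, from one integration by parts and the monotonicity of $z\mapsto(1+z^{-1/p})^{p-2}$. A single family of functions shows that all the constants are optimal. The argument also covers the form of the theorem for nonincreasing functions.
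\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\mathcal M^+(\R_+)$ stand for the set of nonnegative measurable functions on $\R_+=(0,\infty)$. The Hardy operator and its dual act on this set by
$$
Hf(x)=\frac1x\int_0^x f(t)\,dt,\qquad H^*f(x)=\int_x^\infty\frac{f(t)}t\,dt .
$$
They are linked by a well-known identity, which follows from Tonelli's theorem:
\begin{equation}\label{HH}
H(H^*f)(x)=\frac1x\int_0^\infty\frac{f(t)}t\min(x,t)\,dt=Hf(x)+H^*f(x).
\end{equation}
The purpose of this note is to simplify the proof of the following theorem of Kolyada \cite{K}. Norms are taken in $L^p(\R_+)$ and are allowed to be infinite.

\begin{teo}\label{T1}
For every $f\in\mathcal M^+(\R_+)$,
\begin{alignat}{2}
(p-1)\|Hf\|_p&\le\|H^*f\|_p\le(p-1)^{1/p}\|Hf\|_p&\qquad&(1<p\le2),\label{small}\\
(p-1)^{1/p}\|Hf\|_p&\le\|H^*f\|_p\le(p-1)\|Hf\|_p&&(2\le p<\infty).\label{large}
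\end{alignat}
None of the four constants can be improved.
\end{teo}

Kolyada also stated the result in terms of the difference $H\f-\f$.

\begin{teo}\label{T2}
For every nonincreasing $\f\colon\R_+\to[0,\infty)$ with $\f(+\infty)=0$,
\begin{alignat*}{2}
(p-1)\|H\f-\f\|_p&\le\|\f\|_p\le(p-1)^{1/p}\|H\f-\f\|_p&\qquad&(1<p\le2),\\
(p-1)^{1/p}\|H\f-\f\|_p&\le\|\f\|_p\le(p-1)\|H\f-\f\|_p&&(2\le p<\infty).
\end{alignat*}
None of the four constants can be improved.
\end{teo}

Parts of these theorems have other sources. The inequalities in Theorem \ref{T1} with the constant $(p-1)^{1/p}$ go back to Bennett \cite{B}; see the account in \cite{BM}. In Theorem \ref{T2}, the lower bound for $\|\f\|_p$ was found by Kruglyak and Setterqvist \cite{KS} for integer $p\ge2$, and by Boza and Soria \cite{BS} for all $p\ge2$. For $1<p\le2$ it is contained in an estimate of Ba\~nuelos and Janakiraman \cite{BJ}, of which Sinnamon \cite{Si} gave an elementary proof.

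The proof in \cite{K} treats the two constants by different arguments. Each has its own integral representations and two applications of H\"older's inequality, and three families of examples are needed for optimality.

The closest work to ours is that of Strzelecki \cite{St}, who extended Theorem \ref{T1} to power weights. He integrates pointwise inequalities using the identity behind Hardy's inequality, and we take this scheme from him. In \cite{St} the pointwise inequalities are verified case by case, by locating inflection points and making endpoint comparisons, or by solving an auxiliary maximization problem. The upper bounds in \eqref{small} and \eqref{large} are obtained there from estimates with the weight $x^{p-2}$.

Our observation is that this analysis can be dispensed with. As a function of the $p$-th power of $Hf/H^*f$, the normalized integrand in Hardy's identity has a visibly monotone derivative, given in \eqref{der} below. The two bounds then correspond to two straight lines, one on each side of its graph, and crossing $p=2$ merely exchanges the sides. We have not seen this observation elsewhere. The proof uses no result from the papers cited, nor does it use Hardy's inequality.

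\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{T1}]
The functions $\min(f,n)\chi_{(1/n,n)}$ increase to $f$. By monotone convergence, it suffices to prove the inequalities for bounded $f$ with compact support in $\R_+$. Put $u=Hf$, $v=H^*f$ and $w=u+v$. In view of \eqref{HH},
\begin{equation}\label{hyp}
u,v\ge0,\qquad w=Hv,\qquad v\text{ is bounded and has bounded support}.
\end{equation}
Thus $w$ is locally Lipschitz, bounded, and $O(1/x)$ at infinity. In particular, $u,v\in L^p$, and $xw^p\to0$ at $0$ and at $\infty$. Since $xw'=v-w=-u$ a.e., we have $(xw^p)'=w^{p-1}(w-pu)$ a.e., and hence
\begin{equation}\label{id}
\int_0^\infty(u+v)^{p-1}\bigl(v-(p-1)u\bigr)\,dx=0.
\end{equation}

Where $v>0$, the integrand equals $v^pg(u^p/v^p)$, with $g$ defined on $[0,\infty)$ by
$$
g(s^p)=(1+s)^{p-1}\bigl(1-(p-1)s\bigr).
$$
The right-hand side has derivative $-p(p-1)s(1+s)^{p-2}$. Dividing by $ps^{p-1}$, we find that
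\begin{equation}\label{der}
g'(z)=-(p-1)\bigl(1+z^{-1/p}\bigr)^{p-2},\qquad z>0.
\end{equation}

Let $p\ge2$. By \eqref{der}, $g$ is convex, so it lies above its tangent at its zero $z=(p-1)^{-p}$. Also, $g'\le-(p-1)$ and $g(0)=1$. Therefore
\begin{equation}\label{lines}
c\bigl(1-(p-1)^pz\bigr)\le g(z)\le1-(p-1)z,\qquad z\ge0,
\end{equation}
where $c=c(p)>0$ because the tangent has negative slope. Take $z=u^p/v^p$ and multiply by $v^p$:
\begin{equation}\label{point}
c\bigl(v^p-(p-1)^pu^p\bigr)\le(u+v)^{p-1}\bigl(v-(p-1)u\bigr)\le v^p-(p-1)u^p.
\end{equation}
By continuity in $v$, this also holds where $v=0$. Integrating and using \eqref{id}, we get
\begin{equation}\label{end}
c\bigl(\|v\|_p^p-(p-1)^p\|u\|_p^p\bigr)\le0\le\|v\|_p^p-(p-1)\|u\|_p^p,
\end{equation}
which is \eqref{large}. If $1<p\le2$, then \eqref{der} shows that $g$ is concave and $g'\ge-(p-1)$. The inequalities in \eqref{lines}--\eqref{end} are therefore reversed, and we get \eqref{small}.

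We turn to optimality. Write $h_a(x)=x^{-a}\chi_{(1,\infty)}(x)$ for $a>1/p$, so that $\|h_a\|_p=(ap-1)^{-1/p}$. For $f=ah_a$ with $a\ne1$,
$$
H^*f=\chi_{(0,1]}+h_a,\qquad Hf=\frac a{1-a}\,(h_a-h_1).
$$
Now $\|h_a\|_p$ tends to $0$ as $a\to\infty$, and to $\infty$ as $a\downarrow1/p$. By the triangle inequality,
$$
\frac{\|H^*f\|_p}{\|Hf\|_p}
=\frac{|1-a|}{a}\cdot\frac{\|\chi_{(0,1]}+h_a\|_p}{\|h_a-h_1\|_p}
\longrightarrow
\begin{cases}
(p-1)^{1/p}&\text{as }a\to\infty,\\
p-1&\text{as }a\downarrow1/p.
\end{cases}
$$
Hence all four constants are optimal.
\end{proof}

\begin{rem}
The identity \eqref{id} is the classical one used to prove Hardy's inequality \cite[Ch.~9]{HLP}, applied to $v$. The inequalities \eqref{point} are also known. The left one, with $c=p^{p-2}(p-1)^{1-p}$, is Burkholder's inequality from martingale theory \cite{Bu}, and the right one is a homogeneous form of a majorization in \cite{St}. What we add is their common derivation from \eqref{der}.

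Convexity with respect to the $p$-th power of the variable was used by Ben Said and Sinnamon \cite[Lemma 2.3]{BSi} for a different function, in their study of $H^*-I$. The functions $ah_a$ with $a\downarrow1/p$ appear in \cite[Lemma 2.1]{BSi} and, up to a constant factor, in \cite{K}.
\end{rem}

The same argument applies to nonincreasing functions, with no need to smooth them.

\begin{proof}[Proof of Theorem \ref{T2}]
If $\f$ is bounded and has bounded support, then $v=\f$ and $u=H\f-\f$ satisfy \eqref{hyp}. This is all that was used to derive \eqref{end} and its reverse, so the inequalities hold for such $\f$.

In general, apply this case to $\f_n=(\min(\f,n)-1/n)_+$, which has bounded support because $\f(+\infty)=0$. Clearly $\f_n\uparrow\f$. For $t<x$, the difference $\f_n(t)-\f_n(x)$ is the length of $[\f(x),\f(t)]\cap[1/n,n]$, so it increases to $\f(t)-\f(x)$. Averaging over $t\in(0,x)$ gives $H\f_n-\f_n\uparrow H\f-\f$, and the inequalities follow by monotone convergence.

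Finally, let $\f=H^*f$ with $f=ah_a$. Then $H\f-\f=Hf$ by \eqref{HH}, so the two limits computed above show that the constants are optimal.
\end{proof}

\end{document}
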